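# Spin domains in the ground state of a trapped spin-1 condensate: A surface transition beyond the Thomas-Fermi approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Thomas-Fermi (T-F) approximation, the spin domains of a trapped spin-1 condensate are shells bounded by equipotentials. We derive the complete list of these shells for any confinement, and then restore the kinetic energy. For anti-ferromagnetic interaction in an isotropic harmonic trap, we prove that the polar state stops being the ground state at $p-q\simeq\delta_*\,\mu^{1/3}(\hbar\omega)^{2/3}$, where $\delta_*$ depends only on $c_1/c_0$. The energy of a weakly magnetized condensate is given by the convex envelope of a one-dimensional edge energy. For all sufficiently small $c_1/c_0$, this edge energy is not convex. The magnetization then appears with a jump at fixed chemical potential. At fixed magnetization there is a window, $M/N\sim(\hbar\omega/\mu)^{4/3}$, in which every ground state breaks the rotational symmetry of the trap, however large the condensate is.

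## 1. Introduction

Timmermans [1] showed that a trap can itself separate the components of a Bose-Einstein condensate. Spin domains were observed in sodium by Stenger et al. [2], and the underlying homogeneous phases are reviewed by Kawaguchi and Ueda [3]. Matuszewski [4] obtained the order of the domains in a harmonic trap by freezing the total density and treating the three-component phases approximately. Chern, Chou and Shieh [5] studied the sharp-interface limit in a box. Lin and Chern [6] proved that a trapped anti-ferromagnetic ground state passes from two to three components as the field grows. Chen, Chern and Wang [7] found spatially asymmetric ground states numerically.

Kanjilal and Bhattacharyay [8] proposed a T-F classification for arbitrary confinement, based on comparing the energy densities of all stationary states at a common chemical potential. In an isotropic trap it gives concentric shells. More recently Satapathy, Kanjilal and Bhattacharyay [9] included the kinetic energy variationally. They located phase boundaries by comparing clouds that are each filled with a single phase. None of these works determines, in the full Gross-Pitaevskii (GP) theory, where and how a magnetized domain first forms in a large polar condensate.

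We answer this question without any ansatz. The domain forms in the thin layer at the edge of the cloud, where the kinetic energy is never negligible [10]. We obtain the sharp asymptotic phase boundary and ground state energy for every anti-ferromagnetic coupling. When the spin interaction is weak, we prove that the transition is of first order, although T-F theory predicts a continuous one. A magnetization that is too small to fill a whole shell then collects on part of the surface.

The closest phenomena occur in binary mixtures. Indekeu and Van Schaeybroeck [11] found a prewetting transition at a hard wall, where the film nucleates continuously. Aftalion and Royo-Letelier [12] proved symmetry breaking for immiscible components with equal self-interactions, whose arrangement the T-F energy leaves undecided. In our problem the T-F energy selects a symmetric state, and the true ground state overrules it.

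Section 2 sets up the mean field energy. Section 3.1 gives the exact T-F domains for any confinement, which sharpens [4] and corrects [8]. Section 3.2 states and proves the main result. Section 4 compares it with earlier predictions and lists its limitations.

## 2. Mean field energy of the condensate

Let $\psi=(\psi_1,\psi_0,\psi_{-1})$, $u_j=|\psi_j|$, $n_j=u_j^2$ and $n=\sum_j n_j$. Apart from the linear Zeeman term, the GP energy is [3]

$$
E[\psi]=\int\Big[\frac{\hbar^2}{2m_a}|\nabla\psi|^2+Un+q(n_1+n_{-1})+\frac{c_0}{2}n^2+\frac{c_1}{2}|\vec F|^2\Big]d\vec r . \tag{1}
$$

The trap $U$ is locally bounded and tends to infinity at large distances. We assume $c_0>0$ and $g=c_1/c_0>-1$. The spin density satisfies $F_z=n_1-n_{-1}$ and

$$
|\vec F|^2=F_z^2+2n_0\,(n_1+n_{-1}+2u_1u_{-1}\cos\theta_r), \tag{2}
$$

where $\theta_r=\arg(\psi_1\psi_{-1}\psi_0^{*2})$.

Put $N=\int n$ and $M=\int F_z$. A ground state minimizes $E-\mu N-pM$ at fixed $\mu$, or $E-pM$ at fixed $N$, or $E$ at fixed $N$ and $M$. Minimizers exist by the direct method, as in [6]. Reversing the spin lets us take $p\ge0$.

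It is useful to set $a=(u_1+u_{-1})/\sqrt2$ and $b=(u_1-u_{-1})/\sqrt2$. Then $F_z=2ab$, $n_1+n_{-1}=a^2+b^2$ and $b^2\le n/2$. Equation (2) gives

$$
2nb^2\le 4b^2(n-b^2)\le|\vec F|^2\le 4a^2(n-a^2). \tag{3}
$$

The two bounds next to $|\vec F|^2$ are attained at $\theta_r=\pi$ and $\theta_r=0$ respectively.

Following [8], we label states by their occupied components: ferromagnetic F1 $=(1,0,0)$ and F2 $=(0,0,1)$, polar P $=(0,1,0)$, anti-ferromagnetic AF $=(1,0,1)$, and phase-matched PM $=(1,1,1)$ with $\theta_r=0$.

## 3. Phase separation of the trapped condensate

### 3.1 T-F domains for any confinement

Drop the gradient term and put $\nu=\mu-U(\vec r)$. A ground state at fixed $\mu$ minimizes, at almost every point,

$$
w=-\nu n+q(a^2+b^2)-2pab+\frac{c_0}{2}n^2+\frac{c_1}{2}|\vec F|^2 . \tag{4}
$$

Reference [8] compares $w+\mu n$ instead. This matters, because different phases have different densities at the same $\mu$.

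Equation (4) also governs fixed $N$ and $M$ with $|M|<N$. By Lyapunov's convexity theorem, two T-F states can be patched together in space to give any convex combination of their values of $(N,M,E)$. The minimal energy is therefore convex in $(N,M)$, and a supporting plane supplies effective values of $\mu$ and $p$.

For $c_1=0$, only the lowest Zeeman level is occupied, everywhere in the cloud. In the remaining cases we exclude the spin-isotropic point $p=q=0$.

#### 3.1.1 Anti-ferromagnetic interaction $c_1>0$

Take $\theta_r=\pi$, and fix $n$ and $b/a$. By (3), $w$ is a concave function of $a^2+b^2\in[0,n]$, and it is strictly concave if $b\ne0$. If $b=0$, it is linear with slope $q$. If also $q=0$, the state is beaten by one with $n_0=0$ and small $F_z>0$. Hence a minimizer is either P or has $n_0=0$.

For P, the pressure $\Pi=-\min w$ satisfies $2c_0\Pi_P=\nu_+^2$, where $\nu_+=\max(\nu,0)$. For $n_0=0$, $w$ is a strictly convex quadratic in $(n,F_z)$ on the cone $|F_z|\le n$. Minimizing it gives

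$$
2c_0\Pi_2=\begin{cases}(\nu+p-q)_+^2/(1+g), & \nu\le q+p/g\quad(\text{F1}),\\[2pt] (\nu-q)^2+p^2/g, & \nu> q+p/g\quad(\text{AF}).\end{cases} \tag{5}
$$

If $q\le0$, P is beaten at equal density by a state with $n_0=0$. If $p\le q$, the Zeeman and spin terms of (4) are nonnegative, and they vanish together only for P.

If $p>q>0$, the function $\sqrt{2c_0\Pi_2}-\nu$ decreases strictly on $\nu\ge0$, from a positive value to $-q$. There is thus exactly one crossing, above which P wins. The crossing lies in the AF branch exactly when the function is positive at $\nu=q+p/g$, that is, when $p>(1+\sqrt{1+g})\,q$.

#### 3.1.2 Ferromagnetic interaction $c_1<0$

If $p\ge q$, a fully polarized state minimizes the Zeeman and spin terms simultaneously. The minimizer is F1, except that F2 is degenerate with it when $p=0$.

If $p<q$, put $k=(q^2-p^2)/q$. Minimizing over $b$ and using (3) gives

$$
w\ge-\nu n+\frac{c_0+c_1}{2}n^2+ka^2+\frac{|c_1|}{2}(n-2a^2)^2 . \tag{6}
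$$

The right side is strictly convex in $(n,a^2)$, and its minimizer has $2a^2=\big(n-k/(2|c_1|)\big)_+$. Equality holds for $b=pa/q$ and $\theta_r=0$, which is admissible because $a^2+b^2\le n$. The state is PM for $\nu>k/(2|g|)$ and P for smaller positive $\nu$.

**Table I.** All T-F ground states for $c_1\neq0$, listed in order of increasing $U$. An inner domain is present only if $\nu$ reaches its range somewhere in the trap.

| Interaction | Restriction | Domains | Boundary values of $\nu$ |
|---|---|---|---|
| $c_1>0$ | $p\le q$ | P | none |
| $c_1>0$ | $0<q<p\le(1+\sqrt{1+g})q$ | P, F1 | $(p-q)/(\sqrt{1+g}-1)$ |
| $c_1>0$ | $p>(1+\sqrt{1+g})q>0$ | P, AF, F1 | $q/2+p^2/(2gq)$ and $q+p/g$ |
| $c_1>0$ | $q\le0<p$ | AF, F1 | $q+p/g$ |
| $c_1>0$ | $q<0=p$ | AF | none |
| $c_1<0$ | $p<q$ | PM, P | $(q^2-p^2)/(2\lvert g\rvert q)$ |
| $c_1<0$ | $p\ge q$ | F1 (or F2 if $p=0$) | none |

The orderings agree with [4]. The mixed states $(1,1,0)$ and $(0,1,1)$, the anti-phase-matched state, and the coexistence of F1 with F2 at $p\ne0$, all reported in [8], do not occur in a T-F ground state.

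For $c_1,q>0$, Table I predicts that a concentric F1 shell grows continuously once $p$ exceeds $q$. We now test this prediction against the full energy (1).

### 3.2 Phase co-existence at the surface for $c_1>0$

#### 3.2.1 The edge energy and the main result

Let $U=m_a\omega^2r^2/2$ in dimension $d=1,2$ or $3$. At fixed $N$, let $\mu$ denote the chemical potential of the polar state with that atom number. We measure energy in units of $\mu$, density in units of $\mu/c_0$, and length in units of the T-F radius. The kinetic term becomes $\varepsilon^2|\nabla\psi|^2$, with

$$
\varepsilon=\frac{\hbar\omega}{2\mu},\qquad h=(2\varepsilon)^{2/3},\qquad t=\frac{1-r^2}{h}.
$$

We let $h\to0$ at fixed $g>0$ and fixed scaled $q>0$. Positive constants $c,C$ do not depend on $h$.

The polar state is $(0,\eta,0)$, where $\eta>0$ solves

$$
H\eta=0,\qquad H=-\varepsilon^2\nabla^2+r^2-1+\eta^2 .
$$

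Its energy and atom number are $E_P$ and $N_P$. The maximum principle gives $\eta\le1$.

We use the following result of Gallo and Pelinovsky ([13], Theorem 1 and Proposition 2.1, rescaled). For $d\le3$ and small $h$, there is a positive radial solution of finite energy with

$$
\eta=\sqrt h\,\Phi_h(t),\qquad \sup_{t\le1/h}|\Phi_h-\phi|\le Ch . \tag{7}
$$

Here $\phi$ is the Hastings-McLeod solution of $\phi''+t\phi=\phi^3$. It is positive and increasing, tends to $0$ at $-\infty$, and satisfies $\phi^2-t\to0$ at $+\infty$.

On $t\le0$ the equation gives $\phi''\ge c^2\phi$. Multiplying by $\phi'$ and integrating from $-\infty$ yields

$$
\phi'\ge c\,\phi\qquad(t\le0). \tag{8}
$$

For a pair $v=(v_1,v_0)$ of nonnegative, locally $H^1$ functions on the line, define

$$
\mathcal G[v]=\int\Big[\phi^2|v'|^2+\frac{\phi^4}{2}(|v|^2-1)^2+\frac{g\phi^4}{2}v_1^2(v_1^2+2v_0^2)\Big]dt,\qquad S[v]=\int\phi^2v_1^2\,dt. \tag{9}
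$$

The *edge energy* is $f(\sigma)=\inf\{\mathcal G[v]:S[v]=\sigma\}$, and $\bar f$ denotes its convex envelope. We also set

$$
\delta_*=\inf_{\sigma>0}\frac{f(\sigma)}{\sigma},\qquad
\lambda=\inf_{s\in C_c^\infty}\frac{\int(\phi^2s'^2+g\phi^4s^2)\,dt}{\int\phi^2s^2\,dt}. \tag{10}
$$

Thus $\lambda$ is the cost per atom of an infinitesimal magnetized film, and $\delta_*$ is the lowest cost per atom of any film. All these quantities depend only on $g$.

Let $A=1,\pi,2\pi$ for $d=1,2,3$. The scaled magnetization in the direction $\hat r$ is

$$
\Sigma(\hat r)=\frac{2}{h^2}\int_0^\infty F_z(r\hat r)\,r^{d-1}dr .
$$

With $\langle\cdot\rangle$ denoting the average over directions, $M=Ah^2\langle\Sigma\rangle$.

**Main result.** *For every $g>0$ one has $0<\delta_*\le\lambda$, and the following hold as $h\to0$.*

**(a)** *Let $d=1,2,3$. At fixed $\mu$ or fixed $N$, the polar state is a ground state exactly for $0\le p\le p_c$, where*

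$$
p_c=q+h\,[\delta_*+o(1)]. \tag{11}
$$

**(b)** *Let $d=2,3$ and fix $\sigma>0$. At $N=N_P$ and $M=Ah^2\sigma$, the ground state energy is*

$$
E=E_P+qM+Ah^3\,[\bar f(\sigma)+o(1)]. \tag{12}
$$

*There is an absolute constant $g_0>0$ such that $\delta_*<\lambda$ for all $g<g_0$. Whenever $\delta_*<\lambda$, there are numbers $0<\sigma_-\le\sigma_+<\infty$, depending only on $g$, with the following properties.*

**(c)** *The transition at fixed $\mu$ is discontinuous. Every ground state with $p>p_c$ has $M\ge Ah^2[\sigma_--o(1)]$, uniformly in $p$.*

**(d)** *In the setting of (b) with $\sigma<\sigma_-$, no ground state has a rotationally symmetric $F_z$ once $h$ is small. More precisely,*

$$
\big\langle\operatorname{dist}\big(\Sigma,\ \{0\}\cup[\sigma_-,\sigma_+]\big)\big\rangle\to0 . \tag{13}
$$

*The magnetized directions therefore make up a fraction of the surface between $\sigma/\sigma_+-o(1)$ and $\sigma/\sigma_-+o(1)$.*

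**(e)** *In the setting of (b) with $\sigma>\sigma_+$, the shell is closed, in the sense that $\langle\max(\sigma_+-\Sigma,0)\rangle\to0$.*

The rest of this section proves these statements.

#### 3.2.2 Lower bounds

We split off the polar state by the device of Lassoued and Mironescu [14]. Since $E_P-N_P=-\frac12\int\eta^4$, we have the exact identity

$$
E-N-(E_P-N_P)=qM+G, \tag{14}
$$

$$
G=\sum_j(\psi_j,H\psi_j)+\int\Big[\tfrac12(n-\eta^2)^2+\tfrac g2|\vec F|^2+2qn_{-1}\Big].
$$

Every term of $G$ is nonnegative, because $(\psi_j,H\psi_j)=\varepsilon^2\int\eta^2|\nabla(\psi_j/\eta)|^2$. This also identifies the solution in (7) as the unique polar minimizer, up to a phase.

Put $G_h=G/(Ah^3)$, $\sigma_h=M/(Ah^2)$, $v=\psi/\eta$ and $\Psi=\Phi_hv$. For a radial state, with $r=\sqrt{1-ht}$ and $d\tilde t=r^{d-2}dt$,

$$
G_h=\int\Big[r^2\Phi_h^2|v'|^2+\tfrac12(|\Psi|^2-\Phi_h^2)^2+\tfrac g2|\vec F(\Psi)|^2+\frac{2q}{h}|\Psi_{-1}|^2\Big]d\tilde t, \tag{15}
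$$

and $\sigma_h=\int(|\Psi_1|^2-|\Psi_{-1}|^2)\,d\tilde t$.

A general state defines a radial state $\psi^{\hat r}(\vec x)=\psi(|\vec x|\hat r)$ for almost every direction $\hat r$. Discarding the angular kinetic energy gives

$$
G_h[\psi]\ge\langle G_h[\psi^{\hat r}]\rangle,\qquad \Sigma(\hat r)=\sigma_h[\psi^{\hat r}]. \tag{16}
$$

It is therefore enough to bound radial states, with no constraint on $N$.

**Confinement to the edge.** We have $n_1\le4b^2+2n_{-1}$. By (3),

$$
\eta^2b^2\le nb^2+\tfrac12b^4+\tfrac12(n-\eta^2)^2\le|\vec F|^2+\tfrac12(n-\eta^2)^2 .
$$

Together with $\eta\le1$, these give $\int\Phi_h^2|\Psi_1|^2d\tilde t\le CG_h$. The bound $(\psi_1,H\psi_1)\le G$ gives $\int(\Phi_h^2-t)|\Psi_1|^2d\tilde t\le G_h$. By (7), $C\Phi_h^2-t\ge(1+|t|)/2$ for a suitable $C$. Combining these bounds, and reading off the last term of (15), we get

$$
\int(1+|t|)\,|\Psi_1|^2d\tilde t\le CG_h,\qquad \int|\Psi_{-1}|^2d\tilde t\le\frac{h}{2q}G_h . \tag{17}
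$$

On $|t|<T$, the second term of (15) and the Cauchy-Schwarz inequality bound $\int|\Psi|^2d\tilde t$ by $C_T(1+\sqrt{G_h})$. Hence

$$
|\sigma_h|\le C_T(1+\sqrt{G_h})+\Big(\frac CT+\frac h{2q}\Big)G_h .
$$

Taking $T$ large shows that, for every $L>0$ and all small $h$,

$$
G_h\ge L|\sigma_h|-C_L . \tag{18}
$$

**Films of bounded energy.** Consider radial states with $h\to0$ and $G_h$ bounded. On bounded $t$-intervals, $r\to1$ and $\Phi_h\to\phi>0$, so the moduli $|v_j|$ are bounded in $H^1$. Along a subsequence they converge weakly in $H^1$ and uniformly on each such interval. By (17), $|v_{-1}|\to0$. Call the remaining limit $\bar v=(\bar v_1,\bar v_0)$.

By (2), $|\vec F(\Psi)|^2$ tends locally uniformly to $\phi^4\bar v_1^2(\bar v_1^2+2\bar v_0^2)$. By (17), no magnetization escapes to large $|t|$. Weak lower semicontinuity therefore gives

$$
\sigma_h\to S[\bar v],\qquad \liminf G_h\ge\mathcal G[\bar v]. \tag{19}
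$$

**Infinitesimal films.** We claim that radial states satisfy

$$
0<\sigma_h\to0\quad\Longrightarrow\quad\liminf G_h/\sigma_h\ge\lambda . \tag{20}
$$

We may assume that the ratio is bounded. Then $G_h\to0$, so $\bar v=(0,1)$ in (19). By (15) and (17), a subsequence of $|v_1|/\sqrt{\sigma_h}$ converges, locally uniformly and locally weakly in $H^1$, to a function $s$ with $\int\phi^2s^2=1$. Also, $|v_{-1}|/\sqrt{\sigma_h}\to0$ locally in $L^2$.

Using $|\vec F|^2\ge2n_0(u_1-u_{-1})^2$ in (15), we obtain

$$
\liminf G_h/\sigma_h\ge\int(\phi^2s'^2+g\phi^4s^2)\,dt .
$$

Cutting off and smoothing $s$ shows that the right side is at least $\lambda$.

#### 3.2.3 Trial states

First we show that any $v$ with finite $\mathcal G$ can be approximated, in both $\mathcal G$ and $S$, by profiles equal to $e=(0,1)$ outside a bounded interval.

On the quadrant $v_1,v_0\ge0$, the potential in (9) is comparable to $\phi^4(|v-e|^2+|v-e|^4)$. So $\phi^2|v-e|^2$ is integrable on $t>0$. It is also integrable on $t<0$, because (8) and an integration by parts give

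$$
2c\int_{-T}^0\phi^2|v|^2\le\phi(0)^2|v(0)|^2+2\int_{-T}^0\phi^2|v|\,|v'| .
$$

For a standard cutoff $\kappa$, dominated convergence now shows that $e+\kappa(t/T)(v-e)$ is the required approximation.

Take two such truncated profiles $v^{I},v^{II}$ and a smooth function $0\le\chi(\hat r)\le1$. Define

$$
V=\chi v^{I}+(1-\chi)v^{II},\qquad \psi=\eta\,(\alpha V_1,\ \beta V_0,\ 0). \tag{21}
$$

Choose $\alpha$ so that $\sigma_h$ equals a prescribed $\sigma>0$. Then $\alpha\to\alpha_0$, where $\alpha_0^2=\sigma/\langle S[V]\rangle$. The angular kinetic energy contributes $O(h^2)$ to $G_h$. For $\beta=1$, equation (7) therefore gives $G_h\to\langle\mathcal G[\alpha_0V_1,V_0]\rangle$ and $N=N_P+O(h^2)$.

A choice $\beta=1+O(h^2)$ restores $N=N_P$. It changes $n$ by $O(h^2)$ in $L^2$, while $\|n-\eta^2\|_2=O(h^{3/2})$. It multiplies the other terms of $G$ by $1+O(h^2)$. The limit of $G_h$ is therefore unchanged.

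Now let $\chi$ tend to the indicator function of a cap covering a fraction $\theta$ of all directions, and then remove the truncations. If $\sigma=\theta S[v^{I}]+(1-\theta)S[v^{II}]$, then $\alpha_0\to1$. The factor $\alpha_0$ changes $\mathcal G[V]$ by at most $C|\alpha_0-1|\,\mathcal G[V]$. A diagonal choice thus gives states with

$$
N=N_P,\qquad\sigma_h=\sigma,\qquad\limsup G_h\le\theta\,\mathcal G[v^{I}]+(1-\theta)\,\mathcal G[v^{II}]. \tag{22}
$$

For $\theta=1$ we take $\chi\equiv1$, so the states are radial and $d=1$ is allowed. Comparing this case with (17) gives $S\le C\mathcal G$, and hence $\delta_*>0$.

For $d\ge2$, the infimum of the right side of (22) is $\bar f(\sigma)$. This proves the upper bound in (b).

#### 3.2.4 Order of the transition for weak spin interaction

Insert $v=(\sqrt\tau\,|s|,\sqrt{1-\tau s^2})$ in (9), with $s$ of compact support and $\tau$ small. In terms of $x=g^{1/3}t$ and $\rho(x)=g^{1/3}\phi^2(g^{-1/3}x)$,

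$$
g^{-2/3}\,\frac{\mathcal G}{S}=\frac{\displaystyle\int\Big[\frac{\rho\,s'^2}{1-\tau s^2}+\rho^2\Big(s^2-\frac\tau2s^4\Big)\Big]dx}{\displaystyle\int\rho\,s^2dx}. \tag{23}
$$

Letting $\tau\to0$ proves $\delta_*\le\lambda$ for every $g$.

As $g\to0$, $\rho$ tends uniformly to $\max(x,0)$. Let $\Lambda$ be the lowest eigenvalue of $-\nabla^2+|\vec x|$ in the plane. We will show that

$$
\limsup_{g\to0}g^{-2/3}\delta_*<\Lambda\le\liminf_{g\to0}g^{-2/3}\lambda, \tag{24}
$$

which proves the existence of $g_0$.

**The second inequality in (24).** Take compactly supported functions $s$ with $\int\rho s^2=1$ and with $\int(\rho s'^2+\rho^2s^2)$ bounded as $g\to0$. For $\xi>0$, put $\Gamma(x)=\int_{-\infty}^{\min(x,\xi)}\rho$. Equation (8) and the monotonicity of $\rho$ give $\Gamma\le(Cg^{1/3}+\xi)\rho$. Therefore

$$
\int_{x<\xi}\rho s^2=-2\int\Gamma ss'\le C(g^{1/3}+\xi),\qquad \int_{x>X}\rho s^2\le \frac CX\quad(X\ge1).
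$$

On each interval $[\xi,X]$ the functions are bounded in $H^1$. A subsequential limit thus satisfies $\int_0^\infty xs^2=1$, and $\int_0^\infty(xs'^2+x^2s^2)$ is at most the lower limit of the energies. This limit is a radial $H^1$ function in the plane, so its energy is at least $\Lambda$.

**The first inequality in (24).** Now let $s>0$ be the planar ground state, so that

$$
(xs')'=x(x-\Lambda)s,\qquad s'(0)=0,\qquad \int_0^\infty xs^2dx=1 .
$$

Extend it by a constant to $x<0$, cut it off, and use it in (23). Let $g\to0$ and then remove the cutoff. The quotient becomes $\Lambda+\tau Q+O(\tau^2)$, where

$$
Q=\int_0^\infty xs^4z\,dx,\qquad z=y^2-\frac x2,\qquad y=-\frac{s'}s . \tag{25}
$$

It remains to prove that $Q<0$.

The function $xs'$ vanishes at $0$ and at infinity. It decreases for $x<\Lambda$ and increases for $x>\Lambda$. Hence $s$ is strictly decreasing and $y>0$. The virial theorem for a linear potential gives

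$$
\int_0^\infty xs^2z\,dx=0 . \tag{26}
$$

The Riccati equation for $y$ is $y'=y^2-y/x-x+\Lambda$. At any zero of $z$ it implies

$$
z'=Z(x),\qquad Z(x)=\sqrt{2x}\,\Big(\Lambda-\frac x2\Big)-\frac32 .
$$

The function $Z$ is strictly concave. Near $0$ we have $y=O(x)$, so $z<0$ there. By (26), $z$ is positive somewhere. Let $x_0=\inf\{x:z(x)>0\}$, so that $Z(x_0)\ge0$.

Suppose that $z(x_2)<0$ for some $x_2>x_0$, and let $x_1>x_0$ be the last zero of $z$ before $x_2$. Then $Z(x_1)\le0$, and strict concavity gives $Z<0$ beyond $x_1$. So $z$ cannot return to zero from below, and $z<0$ for all $x>x_1$. But then $y'<\Lambda-x/2$ there, which contradicts $y>0$.

Thus $z\le0$ before $x_0$ and $z\ge0$ after it. Since $s$ decreases strictly, (26) gives

$$
Q=\int_0^\infty xs^2z\,\big[s^2-s(x_0)^2\big]\,dx<0 .
$$

This completes the proof of (24). For weak spin interaction, a finite film costs less per atom than an infinitesimal one.

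#### 3.2.5 Phase boundary and distribution of the magnetization

**The boundary (a).** By (14), the polar state is a ground state exactly when $G\ge(p-q)M$ for all admissible states. This is automatic for $M\le0$, because $G+qM\ge q\int(n_1+n_{-1})$. Hence

$$
p_c-q=h\,\inf_{\sigma_h>0}G_h/\sigma_h .
$$

In either ensemble, (22) bounds this infimum from above by $\delta_*+o(1)$. By (16), it is at least the infimum over unconstrained radial states.

Along any radial sequence with bounded ratio, $\sigma_h$ is bounded by (18). If $\sigma_h$ has a positive limit, (19) bounds the limiting ratio from below by $\delta_*$. If $\sigma_h\to0$, (20) bounds it from below by $\lambda\ge\delta_*$. This proves (a).

**The jump (c).** Assume $\delta_*<\lambda$, and define

$$
K=\{S[v]:\ S[v]>0,\ \mathcal G[v]=\delta_*S[v]<\infty\}.
$$

Consider any radial sequence with $\sigma_h>0$ and $\limsup G_h/\sigma_h\le\delta_*$. By (18) and (20), $\sigma_h$ stays away from infinity and from zero. By (19), a subsequence of $\sigma_h$ converges to a point of $K$.

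Through (22), this conclusion applies to a minimizing sequence for $\delta_*$, and also to any sequence in $K$. So $K$ is a nonempty compact subset of $(0,\infty)$. We set $\sigma_-=\min K$ and $\sigma_+=\max K$.

At fixed $\mu$, (16) shows that almost every $\psi^{\hat r}$ obtained from a ground state is itself a ground state. For $p_c<p\le p_c+h^2$, such a state has $0\le G<(p-q)M$. Thus $\sigma_h>0$ and $G_h/\sigma_h\le\delta_*+o(1)$. It follows that $\Sigma\ge\sigma_--o(1)$, uniformly. Comparing the minimizers at two values of $p$ shows that $M$ cannot decrease as $p$ increases. This proves (c).

**The energy (b).** Let $g>0$ be arbitrary. Take a supporting line of $\bar f$ at $\sigma$, with slope $\delta$ and intercept $\ell=\bar f(\sigma)-\delta\sigma$. Then $\mathcal G[v]-\delta S[v]\ge\ell$ for all $v$. Let $K_\delta$ be the set of values $S[v]$ for which equality holds.

For radial states put $D_h=G_h-\delta\sigma_h-\ell$. By (18) and (19), every sequence with $\limsup D_h\le0$ has a subsequence along which $D_h\to0$ and $\sigma_h$ tends to a point of $K_\delta$. Together with (18), this gives two bounds that are uniform over radial states for small $h$:

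$$
D_h\ge-o(1),\qquad D_h\ge c_\xi\,(1+|\sigma_h|)\quad\text{if }\operatorname{dist}(\sigma_h,K_\delta)\ge\xi>0 . \tag{27}
$$

Averaging the first bound by means of (16) gives $G_h\ge\bar f(\sigma)-o(1)$. This completes the proof of (b).

**The partial shell (d).** For ground states, (b) and (16) give $\langle D_h[\psi^{\hat r}]\rangle\le o(1)$. The two bounds in (27), with $\xi$ arbitrary, then imply

$$
\langle\operatorname{dist}(\Sigma,K_\delta)\rangle\to0 . \tag{28}
$$

Suppose that $\delta_*<\lambda$ and $\sigma<\sigma_-$. The line of slope $\delta_*$ through the origin lies below $f$ and touches it at $0$ and at $\sigma_-$. Therefore $\delta=\delta_*$, $\ell=0$ and $K_\delta=\{0\}\cup K$, which proves (13).

A rotationally symmetric $F_z$ would have $\Sigma\equiv\sigma$, and (13) excludes this. The bounds on the covered fraction follow from $\langle\Sigma\rangle=\sigma$.

**The closed shell (e).** Let $\sigma>\sigma_+$. Since $\ell\le0$ and $\bar f(\sigma)\ge\delta_*\sigma$, we have $\delta\ge\delta_*$. Equality would force $\ell=0$ and $K_\delta\subset[0,\sigma_+]$, which contradicts (28) because $\langle\Sigma\rangle=\sigma$. So $\delta>\delta_*$.

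Every $S\in K_\delta$ satisfies

$$
(\delta_*-\delta)S\le\ell\le(\delta_*-\delta)\sigma_+ ,
$$

and hence $S\ge\sigma_+$. Equation (28) now proves (e).

## 4. Discussion

In physical units, the boundary of the polar phase is

$$
p_c-q=[\delta_*(c_1/c_0)+o(1)]\;\mu^{1/3}(\hbar\omega)^{2/3}.
$$

T-F theory puts this boundary at $p=q$. The quasi-one-dimensional comparison of single-phase clouds in [9] gives $p-q\propto N^{2/3}\propto\mu$. Statement (a) shows that, at fixed $q/\mu$, the true scale in that geometry is $\mu^{1/3}\propto N^{2/9}$. A magnetized surface film becomes favourable long before the whole cloud changes phase.

Statements (c) to (e) change the domain picture itself. Concentric shells [4, 8] do not describe a weakly magnetized condensate with weak anti-ferromagnetic interaction. In three dimensions $N_P\to8\pi/15$, so the scaled magnetization corresponds to

$$
\frac MN\simeq\frac{15}{4}\,\sigma\Big(\frac{\hbar\omega}{\mu}\Big)^{4/3}\propto N^{-8/15}.
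$$

The shell is broken for every fixed $0<\sigma<\sigma_-$ and closed for every fixed $\sigma>\sigma_+$, so this is the exact scale on which it closes. The mechanism is the inequality $\delta_*<\lambda$: a thick film on part of the surface costs less than a thin film on all of it.

Our argument does not give a numerical value for $g_0$. Statements (a) and (b) apply to the couplings of sodium, but we have not proved that its ratio $c_1/c_0\approx1/30$ satisfies $\delta_*<\lambda$. That question involves only the one-dimensional functional (9). We have also not shown that $\sigma_-=\sigma_+$, or that the magnetized region is a single cap. The shape of this region is not resolved at the order of (12).
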